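\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\mad}{mad}

\begin{document}
\title{\bf A counting proof that the squares of sparse graphs are $2\Delta$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The square $G^2$ of a graph $G$ is obtained from $G$ by joining every two vertices at distance 2, and $\mad(G)$ denotes the largest average degree of a subgraph of $G$. Kim and Park \cite{KP} proved by discharging that, for every integer $c\ge 2$, the conditions $\mad(G)<4-\frac1c$ and $\Delta(G)\ge 14c-7$ imply $\chi_\ell(G^2)\le 2\Delta(G)$.

In this paper, we prove their theorem by a short double count, with no reducible configurations and no discharging. The count shows that $G^2$ is $(2\Delta(G)-1)$-degenerate whenever $\mad(G)<4-\frac{8}{\Delta(G)+2}$, and so $14c-7$ can be lowered to $8c-2$. We also show that both bounds are best possible for degeneracy.
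\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $N(v)$ for the neighborhood of a vertex $v$ in a graph $G$, and we put $N[v]=N(v)\cup\{v\}$ and $d(v)=|N(v)|$. The maximum degree of $G$ is $\Delta(G)$. We call $G$ {\em $k$-choosable} if, however each vertex is given a list of $k$ colors, $G$ can be properly colored from the lists. The least such $k$ is the {\em list chromatic number} $\chi_\ell(G)$, which is at least the chromatic number $\chi(G)$. We call $G$ {\em $k$-degenerate} if every nonempty induced subgraph has a vertex of degree at most $k$. Such a graph is $(k+1)$-choosable: delete a vertex of degree at most $k$, color the rest by induction, and color the deleted vertex last.

The {\em square} $G^2$ is obtained from $G$ by adding an edge between every two vertices at distance 2. The {\em maximum average degree} $\mad(G)$ is the largest value of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$.

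Since closed neighborhoods are cliques in $G^2$, at least $\Delta(G)+1$ colors are needed for $G^2$. How many more are needed when $G$ is sparse has been studied extensively; see the survey \cite{Cranston}. Bonamy, L\'ev\^eque and Pinlou \cite{BLP} showed that $\Delta(G)+O(1/\epsilon)$ colors suffice, even from lists, when $\mad(G)<4-\epsilon$. Charpentier conjectured that $2\Delta(G)$ colors suffice when $\mad(G)<4$ and $\Delta(G)$ is large (see \cite{KP}). Kim and Park refuted this conjecture, and proved that its conclusion does hold if $\mad(G)$ is not too close to 4.

\begin{theorem}[\cite{KP}]\label{KP-thm}
For every integer $c\ge 2$, every graph $G$ with $\mad(G)<4-\frac1c$ and $\Delta(G)\ge 14c-7$ has $\chi_\ell(G^2)\le 2\Delta(G)$.
\end{theorem}

Their proof is the only earlier one that we know. It uses a double induction and two reducibility lemmas, one of which replaces a vertex of degree 3 by a gadget and controls the maximum average degree of the new graph with a potential function. Five discharging rules are then checked in seven cases.

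Our purpose is to replace this argument by a direct count, which proves the following stronger statement.

\begin{theorem}\label{main-thm}
Let $G$ be a graph with maximum degree $\Delta\ge 2$. If
\[
\mad(G)<\frac{4\Delta}{\Delta+2}=4-\frac{8}{\Delta+2},
\]
then $G^2$ is $(2\Delta-1)$-degenerate, and hence $\chi_\ell(G^2)\le 2\Delta$.
\end{theorem}

If $\Delta\ge 8c-2$, then $4-\frac1c\le 4-\frac{8}{\Delta+2}$. Thus we obtain the next corollary. It contains Theorem~\ref{KP-thm}, because $14c-7\ge 8c-2$ for $c\ge1$.

\begin{corollary}\label{main-cor}
For every real number $c\ge 1$, every graph $G$ with $\mad(G)<4-\frac1c$ and $\Delta(G)\ge 8c-2$ has $\chi_\ell(G^2)\le 2\Delta(G)$.
\end{corollary}

\begin{remark}\rm
Several ingredients of this paper have been used before. Hocquard, Kim and Pierron \cite{HKP} also work with degeneracy, and show by discharging that $G^2$ is $3\Delta(G)$-degenerate when $\mad(G)<4$ and $\Delta(G)\ge 8$. Kierstead, Yang and Yi \cite{KYY} use an ordering algorithm to show that $G^2$ is $((2k-1)\Delta(G)+2k)$-degenerate when $k$ is a positive integer and $2k-2<\mad(G)\le 2k$. Cranston and Yu \cite{CY}, in studying a clique $S$ of $G^2$, discard the edges with no end in $S$, as we will do. They also build squares of large degeneracy from subdivided regular graphs. Finally, we bound a sum of squares by adding up inequalities of the form $(t-m)(M-t)\ge 0$. This is the standard device behind the Bhatia--Davis inequality \cite{BD} and a bound of Das \cite{Das} on the sum of the squared degrees of a graph. None of these results is assumed in our proofs.
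\end{remark}

Section~\ref{section-construction} describes the graphs for which Theorem~\ref{main-thm} is tight. Section~\ref{section-main} contains the whole proof of Theorem~\ref{main-thm} and can be read on its own. In Section~\ref{section-remark}, we discuss whether $8c-2$ can be lowered further.

\section{Construction}\label{section-construction}

The following familiar graphs show that the strict inequality in Theorem~\ref{main-thm} cannot be relaxed for any value of $\Delta$.

\begin{construction}\rm
For an integer $n\ge 2$, take the complete graph on vertices $u_1,\ldots,u_{n+1}$, and subdivide each edge $u_iu_j$ with one new vertex $x_{ij}$. Call the resulting graph $F_n$. Then $\Delta(F_n)=n$.
\end{construction}

\begin{claim}\label{claim-construction}
We have $\mad(F_n)=\frac{4n}{n+2}$, and $F_n^2$ is not $(2n-1)$-degenerate.
\end{claim}

\begin{proof}
Consider a nonempty subgraph of $F_n$ with $m$ edges, $p$ vertices of the form $u_i$, and $q$ vertices of the form $x_{ij}$. Every edge has one end of each form, so $m\le np$ and $m\le 2q$. Hence $p+q\ge \frac mn+\frac m2$, that is, $\frac{2m}{p+q}\le\frac{4n}{n+2}$. Equality holds for $F_n$ itself.

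Each $u_i$ has $n$ vertices at distance 1 and $n$ at distance 2. Each $x_{ij}$ has $2$ vertices at distance 1 and $2(n-1)$ at distance 2. Thus $F_n^2$ is $2n$-regular.
\end{proof}

\section{Proof of Theorem \ref{main-thm}}\label{section-main}

We will use the inequality
\begin{equation}\label{eq-square}
t^2\le(\Delta+2)t-2\Delta \qquad\text{for } 2\le t\le\Delta,
\end{equation}
which is a rearrangement of $(t-2)(\Delta-t)\ge 0$. It is tight at the degrees $2$ and $\Delta$ that occur in $F_\Delta$.

Suppose that $G^2$ is not $(2\Delta-1)$-degenerate. Then there is a nonempty set $S\subseteq V(G)$ that induces a subgraph of $G^2$ with minimum degree at least $2\Delta$. For each vertex $x$ of $G$, let $s(x)=|N(x)\cap S|$, so that $s(x)\le\Delta$. Let
\[
T=\{x\in V(G)\setminus S \mid s(x)\ge 2\}.
\]
Let $H$ be the subgraph of $G$ on $S\cup T$ formed by the edges inside $S$ and the edges between $S$ and $T$. Then
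\begin{equation}\label{eq-edges}
2|E(H)|=\sum_{x\in S}s(x)+2\sum_{x\in T}s(x).
\end{equation}
We will show that $H$ has average degree at least $\frac{4\Delta}{\Delta+2}$.

For $v\in S$, define
\[
a(v)=\sum_{x\in N(v)\cap S}s(x),\qquad b(v)=\sum_{x\in N(v)\cap T}s(x).
\]
Each vertex $x$ is adjacent to exactly $s(x)$ vertices of $S$, so
\begin{equation}\label{eq-count}
\sum_{v\in S}a(v)=\sum_{x\in S}s(x)^2,\qquad \sum_{v\in S}b(v)=\sum_{x\in T}s(x)^2.
\end{equation}

\begin{claim}\label{claim-local}
Every $v\in S$ satisfies
\begin{itemize}
\item[(i)] $a(v)+b(v)\ge 2\Delta$;
\item[(ii)] $s(v)^2\le(\Delta+2)s(v)-2\Delta+b(v)$.
\end{itemize}
\end{claim}

\begin{proof}
(i) At least $2\Delta$ vertices of $S$ are adjacent to $v$ in $G^2$, and each of them lies in $(N[x]\cap S)\setminus\{v\}$ for some $x\in N(v)$. This set has $s(x)$ elements if $x\in S$, has $s(x)-1$ elements if $x\in T$, and is empty otherwise.

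(ii) If $s(v)\ge 2$, this follows from \eqref{eq-square} and $b(v)\ge0$. Otherwise $s(v)^2\le 2s(v)$, and we add the inequality $0\le \Delta s(v)-2\Delta+b(v)$, which follows from (i) and $a(v)\le\Delta s(v)$.
\end{proof}

Now we sum (i) and (ii) over all $v\in S$, and obtain
\begin{align*}
2\Delta|S|
&\le \sum_{x\in S}s(x)^2+\sum_{x\in T}s(x)^2
 &&\text{by (i) and \eqref{eq-count}}\\
&\le \sum_{x\in S}\big((\Delta+2)s(x)-2\Delta\big)+2\sum_{x\in T}s(x)^2
 &&\text{by (ii) and \eqref{eq-count}}\\
&\le (\Delta+2)\cdot 2|E(H)|-2\Delta|S|-4\Delta|T|
 &&\text{by \eqref{eq-square} and \eqref{eq-edges}.}
\end{align*}
In the last step, \eqref{eq-square} is applied to $t=s(x)$ for each $x\in T$. Since $|V(H)|=|S|+|T|$, it follows that
\[
\mad(G)\ge\frac{2|E(H)|}{|V(H)|}\ge\frac{4\Delta}{\Delta+2},
\]
contrary to the hypothesis. This proves Theorem~\ref{main-thm}, and with it Corollary~\ref{main-cor} and Theorem~\ref{KP-thm}. \qed

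\section{Remark on the condition $\Delta(G)\ge 8c-2$}\label{section-remark}

For an integer $c\ge 2$, Kim and Park \cite{KP} asked for the least $h(c)$ such that the conditions $\mad(G)<4-\frac1c$ and $\Delta(G)\ge h(c)$ force $\chi(G^2)\le 2\Delta(G)$. They proved that $2c+2\le h(c)\le 14c-7$, and proposed narrowing this range. Their lower bound and Corollary~\ref{main-cor} give
\[
2c+2\le h(c)\le 8c-2,
\]
and the same bounds hold for list coloring.

If we ask instead that $G^2$ be $(2\Delta(G)-1)$-degenerate, then the threshold is exactly $8c-2$. It is at most $8c-2$ by Theorem~\ref{main-thm}. On the other hand, Claim~\ref{claim-construction} with $n=8c-3$ gives
\[
\mad(F_n)=4-\frac{8}{8c-1}<4-\frac1c,
\]
while $F_n^2$ is not $(2n-1)$-degenerate.

These graphs give no lower bound on $h(c)$, since coloring $u_i$ with $i$ and $x_{ij}$ with $i+j$ modulo $n+2$ shows that $\chi(F_n^2)\le n+2\le 2n$. Thus we leave the exact value of $h(c)$ open, but an upper bound below $8c-2$ cannot come from degeneracy alone.

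\end{document}
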